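\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bh}{\mathfrak{B}(\h)}
\newcommand{\uh}{\mathcal{U}(\h)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\begin{document}

\title{Weighted sums of cocycles and families of E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

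\begin{abstract}
Hirshberg and Markiewicz proved that the unitary cocycles of an E$_0$-semigroup form a universal principal bundle for its gauge group, provided that this group is a Lie group. We give an elementary proof. One formula for weighted sums of cocycles produces both the classifying maps and the homotopies between them, and local sections come from the contraction principle.
\end{abstract}
\maketitle

Fix a separable infinite-dimensional Hilbert space $\h$, and write $\bh$ for its bounded operators and $\uh$ for its unitary group. By an \emph{E$_0$-semigroup} we mean a semigroup $\beta=(\beta_t)_{t\geq 0}$ of unital $*$-endomorphisms of $\bh$ such that $\beta_0=\id$ and $t\mapsto\beta_t(A)$ is $\sigma$-weakly continuous for each $A$. Endomorphisms of $\bh$ are automatically normal. Background can be found in \cite{arveson}.

The subject of this note is the theorem of Hirshberg and Markiewicz \cite{HM} that the cocycles of $\beta$ form a universal principal bundle when the gauge group of $\beta$ is a Lie group. As a consequence, principal bundles classify the continuous families of E$_0$-semigroups which are cocycle equivalent to $\beta$. These statements are Theorem~\ref{main} and Corollary~\ref{families} below. The original proof, which is the only one we know of, rests on two substantial results from topology: the slice theorem of Palais \cite{palais}, and Dold's theorem \cite{dold} that a numerable principal bundle with contractible total space is universal. It also needs properness of the gauge action, Palais's result on quotients of proper actions, Urysohn's metrization theorem, and the cocycle conjugacy of $\beta$ with its amplification.

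We use none of these. Cocycles can be added with weights, continuously and equivariantly, and the two properties which define universality follow at once, for every gauge group. The Lie hypothesis serves only to find local sections, which we do by solving finitely many equations in matrix coefficients. The general tools required are Dini's theorem, the contraction principle and partitions of unity.

The ingredients have the following sources. Our weighted sum is a Cuntz sum with moving isometries. It is modeled on the contraction of the cocycle space in \cite{HM}, and the isometries are the rescalings of $L^2[0,1]$ used by Dixmier and Douady \cite{DD} to contract $\uh$. Building classifying maps from a partition of unity is the standard method for Milnor's universal bundle \cite{milnor, husemoller}, and encoding the weights as lengths of intervals follows Segal's description of a universal bundle by step functions \cite{segal}. The existence of local sections is a special case of Palais's theorem, which for compact groups goes back to Gleason \cite{gleason}. Our proof of this case combines G\aa rding's smoothing \cite{garding} with the classical idea of cutting the orbits by a transversal level set.

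Give $\uh$ the strong operator topology, which agrees there with the weak one. Let $\Gamma=C(\rr_+,\uh)$, where $\rr_+=[0,\infty)$. This is a topological group under pointwise operations and the compact-open topology, and a map $Y\to\Gamma$ is continuous exactly when the associated map $Y\times\rr_+\to\uh$ is. The space of \emph{$\beta$-cocycles} and the \emph{gauge group} are the subspaces
\begin{align*}
C_\beta&=\{U\in\Gamma : U_{t+s}=U_t\beta_t(U_s)\text{ for all } s,t\geq0\},\\
G_\beta&=\{Q\in C_\beta : Q_t\in\beta_t(\bh)'\text{ for all } t\geq 0\}.
\end{align*}
Each $U\in C_\beta$ determines an E$_0$-semigroup $\pi(U)=(\Ad U_t\circ\beta_t)_{t\geq0}$. The set $\cale_\beta=\pi(C_\beta)$ is the \emph{cocycle equivalence class} of $\beta$, and it carries the quotient topology.

Let $U\in C_\beta$ and $\alpha=\pi(U)$. If $V,Q\in\Gamma$ and $Q_t\in\beta_t(\bh)'$ for all $t$, then
\begin{equation}\label{identities}
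(VU)_t\,\beta_t((VU)_s)=V_t\alpha_t(V_s)\,U_{t+s},\qquad
(UQ)_t\,\beta_t((UQ)_s)=U_{t+s}\,Q_t\beta_t(Q_s).
\end{equation}
By the first identity, $VU\in C_\beta$ if and only if $V$ is an $\alpha$-cocycle. By the second, $UQ\in C_\beta$ if and only if $Q\in G_\beta$. It follows that $G_\beta$ is a subgroup of $\Gamma$ and that the fibers of $\pi$ are the cosets $UG_\beta$. We write $\Xi_\beta=(C_\beta,\pi,\cale_\beta)$. To say that $G_\beta$ is a Lie group means that it is a finite-dimensional Lie group in the topology inherited from $\Gamma$.

A \emph{continuous family} over a compact Hausdorff space $\fkX$ is a continuous map $x\mapsto\alpha^x$ from $\fkX$ to $\cale_\beta$. Two families $\alpha,\gamma$ are \emph{equivalent} if there is a continuous map $x\mapsto V^x\in\Gamma$ such that $V^x$ is a $\gamma^x$-cocycle and $\alpha_t^x=\Ad V_t^x\circ\gamma^x_t$ for all $x$ and $t$. A family equivalent to the constant family $\beta$ is called \emph{trivializable}.

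\section{Preliminaries}

We fix our terminology for bundles, which is that of \cite[Chapter 4]{husemoller}.

Suppose that a topological group $G$ acts freely and continuously on the right of a space $P$, with orbit map $p:P\to B$. This map is open, since the saturation of an open set is a union of its translates. We call $(P,p,B)$ a \emph{principal $G$-bundle} if the function $\Delta$, defined on pairs in a common orbit by $e\,\Delta(e,e')=e'$, is continuous. A continuous section $s$ over an open set $\calo\subseteq B$ then trivializes the bundle over $\calo$, because $(b,g)\mapsto s(b)g$ has the continuous inverse $e\mapsto\big(p(e),\Delta(s(p(e)),e)\big)$.

The bundle is \emph{numerable} if it is trivial over each member of an open cover $(\calo_i)$ which admits a locally finite partition of unity $(f_i)$ with $\supp f_i\subseteq\calo_i$. Every open cover of a compact Hausdorff space or of a metrizable space \cite{stone} admits one. Over such spaces, therefore, locally trivial bundles are numerable.

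\begin{mydef}\label{def-universal}
A numerable principal $G$-bundle $\xi_0$ with base $B_0$ is called \emph{universal} when it has the following two properties.
\begin{enumerate}
\item Every numerable principal $G$-bundle, over any space $B$, is isomorphic to the pullback $f^*\xi_0$ along some continuous $f:B\to B_0$.
\item Continuous maps $f_0,f_1:B\to B_0$ with $f_0^*\xi_0\cong f_1^*\xi_0$ are homotopic.
\end{enumerate}
\end{mydef}

For any $\beta$, the triple $\Xi_\beta$ is a principal $G_\beta$-bundle, with $\Delta(U,V)=U^{-1}V$. Its pullback along $f:B\to\cale_\beta$ is
$$
f^*\Xi_\beta=\{(b,U)\in B\times C_\beta : f(b)=\pi(U)\}.
$$
The projection $f^*\Xi_\beta\to B$ is open because $\pi$ is open.

\section{Weighted sums of cocycles}

In this section $\beta$ is an arbitrary E$_0$-semigroup. We identify $\h$ with $L^2[0,1]$. For $0\leq a<b\leq1$ define
$$
(T_{a,b}\,h)(x)=\sqrt{b-a}\;h\big(a+(b-a)x\big),\qquad h\in L^2[0,1],
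$$
and put $T_{a,a}=0$. Then $T_{a,b}^*T_{a,b}$ is multiplication by the indicator function of $[a,b]$, and $T_{a,b}T_{a,b}^*=1$ when $a<b$. The vector $T_{a,b}h$ depends continuously on $(a,b)$ throughout the closed triangle $0\leq a\leq b\leq 1$. This is clear for continuous $h$, and it follows for all $h$ since $\|T_{a,b}\|\leq1$.

\begin{mydef}
Let $U^1,\dots,U^n\in C_\beta$, and let $\lambda_1,\dots,\lambda_n\geq0$ have sum $1$. Put $a_i=\lambda_1+\dots+\lambda_i$, $a_0=0$ and $T_i=T_{a_{i-1},a_i}$. The \emph{weighted sum} of the cocycles is given by
$$
(\lambda_1U^1\boxplus\dots\boxplus\lambda_nU^n)_t=\sum_{i=1}^n T_i^*\,U^i_t\,\beta_t(T_i).
$$
\end{mydef}

Deleting a term of weight zero does not change the weighted sum. If $\lambda_i=1$, then $T_i=1$ and the weighted sum is $U^i$. To establish continuity we need the following standard fact.

\begin{lemma}\label{dini}
Give the unit ball of $\bh$ the strong operator topology. Then $(t,A)\mapsto\beta_t(A)$ is continuous from the product of $\rr_+$ with this ball to $\bh$ with the weak operator topology.
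\end{lemma}
\begin{proof}
Fix a unit vector $\xi$ and finite rank projections $p_m\nearrow1$. The continuous functions $t\mapsto\langle\beta_t(1-p_m)\xi,\xi\rangle=\|\beta_t(1-p_m)\xi\|^2$ decrease to $0$ by normality. By Dini's theorem they do so uniformly on bounded intervals. For contractions $A$ and $A'$ we have
$$
\|\beta_t(A'-A)\xi\|\leq\|(A'-A)p_m\|+2\|\beta_t(1-p_m)\xi\|.
$$
Hence, as $A'\to A$ strongly, $\beta_t(A')\xi\to\beta_t(A)\xi$ uniformly for bounded $t$. Since $t\mapsto\beta_t(A)$ is weakly continuous, the lemma follows.
\end{proof}

\begin{lemma}\label{sum}
The weighted sum $M=\lambda_1U^1\boxplus\dots\boxplus\lambda_nU^n$ is a $\beta$-cocycle, and it depends continuously on $(\lambda_1,\dots,\lambda_n,U^1,\dots,U^n)$. If $Q\in G_\beta$ and every $U^i$ is replaced by $U^iQ$, then $M$ is replaced by $MQ$.
\end{lemma}
\begin{proof}
After deleting the terms of weight zero, we have $T_iT_j^*=\delta_{ij}1$ and $\sum_iT_i^*T_i=1$. Therefore $M_tM_t^*=\sum_iT_i^*T_i=1$ and $M_t^*M_t=\sum_i\beta_t(T_i^*T_i)=1$, while
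$$
M_t\beta_t(M_s)=\sum_{i,j}T_i^*U_t^i\,\beta_t(T_iT_j^*U_s^j)\,\beta_{t+s}(T_j)
=\sum_iT_i^*U^i_{t+s}\beta_{t+s}(T_i)=M_{t+s}.
$$
For continuity we allow zero weights again, and write
$$
\langle M_t\xi,\eta\rangle=\sum_i\big\langle\beta_t(T_i)\xi,\;(U_t^i)^*T_i\eta\big\rangle .
$$
As functions of $t$, the weights and the cocycles jointly, the vectors on the left of the inner products are bounded and weakly continuous by Lemma~\ref{dini}, and those on the right are norm continuous. So $M_t$ is weakly continuous in all these variables, and hence strongly continuous, being unitary. The last assertion holds because $Q_t$ commutes with $\beta_t(T_i)$.
\end{proof}

\begin{prop}\label{classifying}
For every E$_0$-semigroup $\beta$, the bundle $\Xi_\beta$ has properties \textup{(1)} and \textup{(2)} of Definition~\ref{def-universal}.
\end{prop}
\begin{proof}
(1) Let $(P,p,B)$ be a numerable principal $G_\beta$-bundle, with cover $(\calo_i)$, partition of unity $(f_i)$ and sections $s_i$ over $\calo_i$. Define continuous equivariant maps $g_i:p^{-1}(\calo_i)\to G_\beta\subseteq C_\beta$ by $e=s_i(p(e))\,g_i(e)$. Fix a linear order on the index set. For $e\in P$ over $b\in B$, put
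$$
\Phi(e)=f_{i_1}(b)\,g_{i_1}(e)\boxplus\dots\boxplus f_{i_n}(b)\,g_{i_n}(e),
$$
where $i_1<\dots<i_n$ are the indices whose supports $\supp f_i$ contain $b$. By local finiteness, $b$ has a neighborhood which lies in $\calo_{i_1}\cap\dots\cap\calo_{i_n}$ and meets no other support. Over this neighborhood the same list of indices can be used in the formula, as terms of weight zero do not matter. By Lemma~\ref{sum}, $\Phi:P\to C_\beta$ is continuous and equivariant, so it induces a continuous map $f:B\to\cale_\beta$. The equivariant map $e\mapsto(p(e),\Phi(e))$ is an isomorphism from $P$ onto $f^*\Xi_\beta$, since over $\calo_i$ it has the continuous inverse $(b,U)\mapsto s_i(b)\cdot\big(\Phi(s_i(b))^{-1}U\big)$.

(2) Let $P=f_0^*\Xi_\beta\cong f_1^*\Xi_\beta$. The second coordinates of the two pullbacks give continuous equivariant maps $\Phi_0,\Phi_1:P\to C_\beta$ which cover $f_0$ and $f_1$. By Lemma~\ref{sum},
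$$
(e,r)\longmapsto(1-r)\,\Phi_0(e)\boxplus r\,\Phi_1(e),\qquad 0\leq r\leq 1,
$$
is an equivariant homotopy from $\Phi_0$ to $\Phi_1$. As $P\times[0,1]\to B\times[0,1]$ is an open surjection, it descends to a homotopy from $f_0$ to $f_1$.
\end{proof}

\section{Continuous families of E$_0$-semigroups}

What remains is to show that $\Xi_\beta$ is numerable. We begin with the base space.

\begin{lemma}\label{metric}
For every E$_0$-semigroup $\beta$, the space $\cale_\beta$ is metrizable.
\end{lemma}
\begin{proof}
If $(\psi_k)$ is a dense sequence of unit vectors, then
$$
d(U,V)=\sum_{k=1}^\infty2^{-k}\sup_{t\leq k}\|U_t^*\psi_k-V_t^*\psi_k\|
$$
is a metric for the topology of $\Gamma$, and $d(UQ,VQ)=d(U,V)$. Let $\bar d(\alpha,\gamma)$ be the distance between the fibers $\pi^{-1}(\alpha)$ and $\pi^{-1}(\gamma)$. By invariance, it equals the distance from any one point of the first fiber to the second fiber. The fibers are closed in $C_\beta$, since each map $U\mapsto U_t\beta_t(A)U_t^*$ is strongly continuous. Hence $\bar d$ is a metric, and $\pi$ maps each open ball about $U$ onto the open ball of the same radius about $\pi(U)$. Thus $\pi$ is continuous and open for $\bar d$, so $\bar d$ induces the quotient topology.
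\end{proof}

For the next two statements, assume that $G_\beta$ is a Lie group, and fix a norm on its Lie algebra $\fkg$. The local sections will be cut out by an equation $F=0$, where $F$ is as follows.

\begin{lemma}\label{coordinates}
There is a continuous map $F:\Gamma\to\fkg$ with $F(1)=0$ such that $\Psi(W,X)=F(W\exp X)$ is differentiable in $X$, the derivative $\partial_X\Psi$ is continuous on $\Gamma\times\fkg$, and $\partial_X\Psi(1,0)=\id_\fkg$.
\end{lemma}
\begin{proof}
For each $t$, the map $Q\mapsto Q_t$ is a strongly continuous unitary representation of $G_\beta$. Let $\h_t$ be the set of vectors $\xi$ for which $Q\mapsto Q_t\xi$ is a $C^1$ map into $\h$. This set is dense. Indeed, take $\zeta\in\h$, $\varphi\in C_c^\infty(G_\beta)$ and a left Haar measure. The vector $\xi=\int\varphi(R)R_t\zeta\,dR$ lies in $\h_t$, because $Q_t\xi=\int\varphi(Q^{-1}R)R_t\zeta\,dR$, and it tends to $\zeta$ as $\varphi$ runs through an approximate identity.

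For $t\geq0$, $\xi\in\h_t$ and $\eta\in\h$, consider the continuous function $c(W)=\re\langle W_t\xi-\xi,\eta\rangle$ on $\Gamma$. Since
$$
c(W\exp X)=\re\big\langle(\exp X)_t\,\xi,\;W_t^*\eta\big\rangle-\re\langle\xi,\eta\rangle,
$$
this expression has a derivative in $X$ which is jointly continuous in $(W,X)$. Let $\ell_c\in\fkg^*$ be that derivative at $(1,0)$.

Suppose that all the $\ell_c$ vanish on some $X\in\fkg$. Then for all $t$ and all $\xi\in\h_t$, the derivative of $r\mapsto(\exp rX)_t\,\xi$ vanishes at $r=0$, and by the group law it vanishes everywhere. By density $(\exp rX)_t=1$ for all $r$ and $t$, so $X=0$. The $\ell_c$ therefore span $\fkg^*$. Choose a basis $\ell_{c_1},\dots,\ell_{c_m}$ among them, let $X_1,\dots,X_m$ be the dual basis of $\fkg$, and put $F(W)=\sum_jc_j(W)X_j$.
\end{proof}

\begin{prop}\label{sections}
If $G_\beta$ is a Lie group, then $\Xi_\beta$ is locally trivial.
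\end{prop}
\begin{proof}
Choose a closed ball $D=\{X\in\fkg:\|X\|\leq\epsilon\}$, with $\epsilon>0$, and an open neighborhood $\caln$ of $1$ in $\Gamma$ such that
$$
\|F(W)\|\leq\epsilon/2\quad\text{and}\quad\|\id_\fkg-\partial_X\Psi(W,X)\|\leq1/2\qquad\text{for all }W\in\caln,\ X\in D.
$$
For $W\in\caln$, the map $X\mapsto X-\Psi(W,X)$ sends $D$ into itself and has Lipschitz constant at most $1/2$. It has a unique fixed point $X(W)$. This point depends continuously on $W$, because $\|X(W')-X(W)\|\leq2\|\Psi(W',X(W))\|$ and the right side tends to $0$ as $W'\to W$. So $q(W)=\exp X(W)$ is continuous on $\caln$, we have $q(1)=1$, and
\begin{equation}\label{unique}
q(W)\text{ is the only }Q\in\exp D\text{ such that }F(WQ)=0.
\end{equation}

The set $\exp D$ is a neighborhood of $1$ in $G_\beta$, so it contains $\Omega\cap G_\beta$ for some neighborhood $\Omega$ of $1$ in $\Gamma$. By continuity we may shrink $\caln$ so that $W^{-1}W'q(W')\in\Omega$ for all $W,W'\in\caln$. Suppose now that $W,W'\in\caln$ and $W^{-1}W'\in G_\beta$. Then $Q=W^{-1}W'q(W')$ lies in $\exp D$ and satisfies $F(WQ)=0$. By \eqref{unique} we get $Q=q(W)$, that is,
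\begin{equation}\label{constant}
Wq(W)=W'q(W').
\end{equation}

Given $U\in C_\beta$, consider the continuous map $V\mapsto Vq(U^{-1}V)$ on the open subset $C_\beta\cap U\caln$ of $C_\beta$. It sends $V$ to a point in the fiber of $V$, and by \eqref{constant} this point depends only on $\pi(V)$. Since $\pi$ is open, the map descends to a continuous section over the open neighborhood $\pi(C_\beta\cap U\caln)$ of $\pi(U)$.
\end{proof}

We can now assemble the proof of the main result of \cite{HM}.

\begin{theorem}[Hirshberg--Markiewicz]\label{main}
If the gauge group $G_\beta$ of an E$_0$-semigroup $\beta$ is a Lie group, then $\Xi_\beta$ is a universal principal $G_\beta$-bundle.
\end{theorem}
\begin{proof}
The bundle is locally trivial by Proposition~\ref{sections}, and its base is metrizable by Lemma~\ref{metric}. It is therefore numerable, and Proposition~\ref{classifying} shows that it is universal.
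\end{proof}

The classification of families is deduced as in \cite{HM}. We include the argument for completeness.

\begin{cor}\label{families}
Suppose that $G_\beta$ is a Lie group and that $\fkX$ is compact Hausdorff. Then $\alpha\mapsto\alpha^*\Xi_\beta$ induces a bijection from the equivalence classes of continuous families $\fkX\to\cale_\beta$ onto the isomorphism classes of locally trivial principal $G_\beta$-bundles over $\fkX$. A family is trivializable exactly when its bundle is trivial.
\end{cor}
\begin{proof}
The pullbacks are locally trivial because $\Xi_\beta$ is. Every locally trivial principal $G_\beta$-bundle over $\fkX$ is numerable, so it is a pullback by Theorem~\ref{main}.

If $(V^x)$ implements an equivalence of $\alpha$ with $\gamma$, then by \eqref{identities} the map $(x,U)\mapsto(x,V^xU)$ is an isomorphism $\gamma^*\Xi_\beta\to\alpha^*\Xi_\beta$. Conversely, let $(x,U)\mapsto(x,j_x(U))$ be such an isomorphism. By equivariance, $V^x=j_x(U)U^{-1}$ is independent of the choice of $U\in\pi^{-1}(\gamma^x)$. It is continuous in $x$ because $\gamma^*\Xi_\beta\to\fkX$ is an open surjection. Since $V^xU\in\pi^{-1}(\alpha^x)$, it follows from \eqref{identities} that $V^x$ is a $\gamma^x$-cocycle, and $\alpha^x_t=\Ad V^x_t\circ\gamma^x_t$. Finally, the bundle of the constant family $\beta$ is $\fkX\times G_\beta$.
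\end{proof}

The Lie hypothesis entered only through Proposition~\ref{sections}. Thus the proof also shows that, for an arbitrary E$_0$-semigroup $\beta$, the bundle $\Xi_\beta$ is universal if and only if it is locally trivial. The contractibility of $C_\beta$, proved in \cite{HM}, was not needed. It can be read off from the homotopy $(U,r)\mapsto(1-r)U\boxplus r1$.

\end{document}
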